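\documentclass[11pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}^+}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Smooth solutions of degenerate linear parabolic \\ equations with outward drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary condition and a sufficient condition for a linear parabolic equation, degenerate at the boundary of a bounded domain, to have unique smooth solutions without boundary data. They are the weak and strict forms of one inequality, which allows the drift to point out of the domain. For first order degeneracy with a regular characteristic set, the weak inequality is necessary and sufficient. This extends a theorem of Chau-Weinkove, which assumes the Fichera condition.
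\end{abstract}

\maketitle

\section{Introduction}

We ask when a linear parabolic equation which degenerates at the boundary can be solved uniquely, with no boundary data, among functions smooth up to the boundary. Chau-Weinkove \cite{CW} posed this question and, building on Kohn-Nirenberg \cite{KN}, gave a sufficient condition: the drift must point inward with a definite strength. Here we locate the actual threshold. It can lie in the range where the drift points outward and the maximum principle is not available.

Other existence results for inward or tangential drift, under structural assumptions on the principal part, can be found in \cite{DH, EM, FP, Ko}; see also \cite{BK, CW2, OR}. Strongly outward drift is treated in \cite{FMPS}, but for $L^2$ semigroups rather than smooth solutions. Boundary regularity for related operators of Fuchs type is studied in \cite{BCH}.

Let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary $M$ and outward unit normal $\nu$. Let $\rho$ be a defining function equal to the distance to $M$ near $M$. Our equation is
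\begin{equation}\label{le}
Hw:=w_t-a^{ij}w_{ij}-b^iw_i-fw=g\quad\text{on }\ov\Omega\times[0,T],\qquad w(\cdot,0)=w_0.
\end{equation}
The coefficients are real and smooth on $\ov\Omega\times[0,\infty)$, and $a=(a^{ij})$ is symmetric and positive definite in $\Omega$. We call \eqref{le} \emph{well posed} if it has a unique solution $w\in C^\infty(\ov\Omega\times[0,T])$ for every $T>0$ and all smooth $g$ and $w_0$. The same is then true on $[0,\infty)$.

On $M\times[0,\infty)$ define
$$a'=-\nu_k\partial_ka,\qquad \alpha=a'(\nu,\nu),\qquad \beta=a^{ij}\rho_{ij}+b^i\rho_i .$$
Thus $\beta$ is the inward component of the drift. The degeneracy conditions of \cite{CW} are
\begin{equation}\tag{A$_1$} a(\nu,\nu)=0\quad\text{on }M,\end{equation}
\begin{equation}\tag{A$_2$} \alpha>0\quad\text{on }M.\end{equation}
Under (A$_1$) the vector field $a\nabla\rho$ vanishes on $M$ and has divergence $\alpha$ there. Hence $(b^i-\partial_ja^{ij})\nu_i=\alpha-\beta$, and the Fichera condition reads
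\begin{equation}\tag{B} \beta\ge\alpha\quad\text{on }M.\end{equation}
Theorem 1.1 of \cite{CW} gives a unique smooth solution under (A$_1$), (A$_2$) and (B), when $w_0=0$ and $g$ vanishes to infinite order at $t=0$. For $n=1$ it allows $\beta\ge0$.

To state our condition, write $p_0(t,x,\xi)=a(\xi,\xi)$ for $\xi\in T_x^*M\cong T_xM$, and let
$$\Sigma=\{(t,x,\xi)\ |\ x\in M,\ \xi\ne0,\ p_0(t,x,\xi)=0\}$$
be the \emph{characteristic set}. At a point of $\Sigma$, the quadratic Taylor polynomial of $p_0(t,\cdot)$ is nonnegative. In suitable linear symplectic coordinates it equals
\begin{equation}\label{will}
\sum_{j\le d}\lambda_j(X_j^2+\Xi_j^2)+\sum_{d<j\le d'}X_j^2,\qquad\lambda_j>0
\end{equation}
(see \cite[Section 21.5]{H}). Melin's \emph{positive trace} $\Tr=\sum\lambda_j$ is a continuous nonnegative function on $\Sigma$. Under (A$_1$), at points of $\Sigma$ where $\alpha>0$, define
$$\mu=\Tr+\frac\beta\alpha\,\omega_0,\qquad \omega_0=\sqrt{a'(\nu,\nu)\,a'(\xi,\xi)-a'(\xi,\nu)^2}.$$
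The square root is real because $a'\ge0$ on $\ker a$. As Section \ref{secnec} will show, $\mu$ is the slowest decay rate of a wave packet of frequency $\xi$ concentrated at the boundary.

\begin{theorem}\label{thm1}
Assume \emph{(A$_1$)} and \emph{(A$_2$)}. Suppose that $\mu>0$ at every point of $\Sigma$ lying over the closure of the set $\{\beta<0\}\subset M\times[0,\infty)$. Then \eqref{le} is well posed.
\end{theorem}

The hypothesis on $\mu$ is vacuous if $\beta\ge0$, so this contains \cite[Theorem 1.1]{CW}. The next result is a converse, and assumes no degeneracy in advance.

\begin{theorem}\label{thm2}
Suppose that \eqref{le} is well posed, even if only for $w_0=0$ and $g$ vanishing to infinite order at $t=0$. Then \emph{(A$_1$)} holds. Moreover, if $t>0$ and $\beta(x,t)<0$, then $\alpha(x,t)>0$ and $\mu\ge0$ at every point of $\Sigma$ over $(x,t)$.
\end{theorem}

For the borderline case $\mu=0$ we assume that $a$ degenerates at most to first order:
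\begin{equation}\tag{A$_2'$} a\ge c\rho I\quad\text{on }\ov\Omega\times[0,T],\qquad c=c(T)>0.\end{equation}
Call $\Sigma$ \emph{regular} if near each of its points $p_0=\ell_1^2+\dots+\ell_r^2$ for some $r\ge0$, where the $\ell_i(t,x,\xi)$ are smooth, real and homogeneous of degree one, their differentials in $(x,\xi)$ are independent, and the matrix of Poisson brackets $\{\ell_i,\ell_j\}$ has constant rank on $\Sigma$.

\begin{theorem}\label{thm3}
Assume \emph{(A$_1$)} and \emph{(A$_2'$)}.
\begin{enumerate}
\item[(i)] If $\Sigma$ is regular, then \eqref{le} is well posed if and only if $\mu\ge0$ on $\Sigma$.
\item[(ii)] For arbitrary $\Sigma$, \eqref{le} is well posed if $\min(\beta,0)^2|\xi|^2\le Cp_0$, locally uniformly in $t$.
\end{enumerate}
\end{theorem}

\begin{remark} \
\begin{enumerate}
\item[(i)] Suppose that (A$_1$) and (A$_2$) hold and $a$ has rank $n-1$ on $M$, which is automatic if $n=1$. Then $\Sigma$ is empty, and \eqref{le} is well posed for \emph{every} drift.
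\item[(ii)] Suppose that $n\ge2$, $a=0$ on $M$ and (A$_2'$) holds. Then \eqref{le} is well posed if and only if $b^i\nu_i\le0$.
\item[(iii)] The threshold can be negative. Let $\Omega$ be the unit ball in $\mathbb R^n=\mathbb C^{n/2}$, with complex structure $J$. Put $\Delta_S=\sum_{i<j}(x_i\partial_j-x_j\partial_i)^2$ and consider, for constant $\beta$,
$$w_t=\tfrac12(1-|x|^2)\Delta w+\big(\Delta_S-(Jx\cdot\nabla)^2\big)w-\beta\,x\cdot\nabla w+g.$$
Here $\Sigma$ is the annihilator of the contact distribution of the sphere. It is regular, and $\mu=(n-2+\beta)|\xi|$. So the problem is well posed exactly for $\beta\ge2-n$, whereas (B) asks for $\beta\ge1$.
\item[(iv)] Regularity of $\Sigma$ cannot be dropped from Theorem \ref{thm3}(i). On the unit ball, $n\ge2$, consider
$$w_t=\tfrac12(1-|x|^2)\Delta w+t^q\Delta_Sw+t\,x\cdot\nabla w+g.$$
For both $q=2$ and $q=4$, the set $\Sigma$ consists of all nonzero covectors at $t=0$, and $\mu=0$. The case $q=2$ is well posed by Theorem \ref{thm3}(ii). For $q=4$ and $g=0$ we have the solutions
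$$\exp\big(dt^2/2-d(d+n-2)t^5/5\big)\re(x_1+ix_2)^d.$$
Their initial data are $O(d^N)$ in $C^N$, and their size at $t=d^{-1/3}$ is at least $\exp(cd^{1/3})$. By the closed graph theorem this case is not well posed.
\item[(v)] We do not prove the tame estimates which are used in \cite{CW, CW2} to treat nonlinear equations.
\end{enumerate}
\end{remark}

As in \cite{KN, CW}, we use that each normal derivative adds $\alpha$ to the drift; compare also the high regularity estimates of Vasy \cite{Va}. This controls a high normal derivative of $w$, and the difficulty is to recover the boundary values of the lower ones. We do so with a lowering operator, in the spirit of Treves' concatenations \cite{Tr}. It turns the equations for these boundary values into an almost triangular system, to which inequalities of Melin \cite{Me} and H\"ormander \cite{H77} apply.

Section \ref{secreg} reduces well-posedness to an a priori estimate. Sections \ref{secin} and \ref{secsub} treat the regions $\beta\ge0$ and $\mu>0$ respectively. The three theorems are proved in Sections \ref{secone}, \ref{secnec} and \ref{secend}.

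\section{Regularizing the equation}\label{secreg}

Fix $T$. We assume (A$_1$) and (A$_2$) everywhere except in Section \ref{secnec}. We begin with a normal form (cf.\ \cite{EM}).

\begin{lemma}\label{lemnf}
Near $M$ there are coordinates $(x,y)\in M\times[0,2y_0]$, depending smoothly on $t$ and restricting to the identity on $M=\{y=0\}$, in which
\begin{equation}\label{nf}
H=\partial_t-y\partial_y^2-b\,\partial_y+P,\qquad P=-\dv_x(A\nabla_x)+\mathbf c\cdot\nabla_x-f.
\end{equation}
The coefficients are real and smooth. Write $p=A(\xi,\xi)$, $b_0=b|_{y=0}$ and $p_1=\partial_yp|_{y=0}$. Then $p>0$ for $y>0$ and $\xi\neq0$, and
$$p|_{y=0}=p_0,\qquad b_0=\beta/\alpha,\qquad p_1=\omega_0^2\ \text{ on }\Sigma.$$
\end{lemma}

\begin{proof}
Put $\rho=s^2$ in a collar. By (A$_1$), $a$ becomes a smooth form on $T^*(M\times(-s_0,s_0))$, invariant under $s\mapsto-s$, with $a(ds,ds)=\alpha/4$ at $s=0$. The noncharacteristic problem $a(dz,dz)=1$, with $z=0$ and $z_s>0$ at $s=0$, has a unique smooth local solution, which is therefore odd in $s$. By Whitney's theorem on even functions, $y=z^2/4$ is a smooth function of the original variables. It satisfies $a(dy,dy)=y$ and $y=\rho/\alpha+O(\rho^2)$.

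The vector field $\mathbf v=a\,dy/y$ is smooth and $\mathbf vy=1$. Take $x$ constant along its flow, so that $a(dx,dy)=0$. The time dependence of the coordinates changes $\partial_t$ by a vector field vanishing on $M$. This gives \eqref{nf} and $b_0=\beta/\alpha$.

A first derivative of $a$, restricted to $\ker a$, does not depend on coordinates. It vanishes in directions tangent to $M$ because $a\ge0$. Since $\mathbf v\rho=\alpha$ on $M$, we get $\partial_ya=\alpha a'$ on $\ker a$. At the covector $\xi+\eta\,dy$ this form equals $\eta^2+p_1(\xi)$. Minimizing in $\eta$ gives $p_1=\omega_0^2$.
\end{proof}

We take $y_0\le1/e$. Let $\Delta'=\zeta_1(y)\Delta_M$, where $\zeta_1\ge0$ is a cut-off function equal to $1$ on $[0,y_0]$. Put
$$H_\ve=H-\ve\Delta',\qquad 0<\ve\le1.$$
Constants will be independent of $\ve$. We write $\|\cdot\|_k$ for the spatial $H^k$ norm and $\|\cdot\|=\|\cdot\|_0$.

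\begin{lemma}\label{lemreg}
For smooth data, the problem $H_\ve w=g$, $w(0)=w_0$ has a unique smooth solution. For each large $k$ there are $C$ and $N$ such that
\begin{equation}\label{crude}
\sup_t\|w\|_k\le C\ve^{-N}\Big(\|w_0\|_k+\sup_t\|g\|_k+\sup_t\|w\|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $H_\ve=\partial_t-L$, and in this proof let $a^{ij},b^i$ denote the coefficients of $L$. Condition (A$_1$) and the functions $\alpha,\beta$ are unchanged. Let $Z_i$ be vector fields on $\ov\Omega$ which are tangent to $M$ and span $TM$. Then
\begin{equation}\label{lower}
a(\xi,\xi)\ge c\ve\Big(\rho|\xi|^2+\sum(Z_i\cdot\xi)^2\Big).
\end{equation}
Use the inner product $(v,w)_k=\int(vw+\nabla^kv\cdot\nabla^kw)$ with $k\ge2$, and put $u=\nabla^{k-1}w$. Up to $O(\|w\|_k^2)$ we have
$$(Lw,w)_k=\int_\Omega\big(a^{ij}u_{lij}+b^iu_{li}+k\,\partial_la^{ij}u_{ij}\big)\cdot u_l.$$
Integrating by parts, twice in the last term, we obtain up to the same error
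$$-\int_\Omega a^{ij}u_{li}\cdot u_{lj}+\int_M\Big(\frac{\alpha-\beta}2|\nabla u|^2+k\,\partial_la^{ij}\nu_j\,u_i\cdot u_l+\frac k2(a')^{ij}u_i\cdot u_j\Big).$$
In the boundary integrand, the square of the purely normal component of $\nabla^kw$ has coefficient $-(\beta+(k-1)\alpha)/2$. This is negative for large $k$. The boundary integral is then at most
$$C\sum\int_M|Z_iu|^2\le C\|w\|_k\Big(\|w\|_k+\sum\|Z_i\nabla u\|\Big).$$
With $V=\|w\|_k+\|\sqrt\rho\,\nabla^{k+1}w\|$, it follows from \eqref{lower} that
\begin{equation}\label{semib}
(Lw,w)_k\le-c\ve V^2+C\ve^{-1}\|w\|_k^2.
\end{equation}
Integrating the divergences of $\rho|\nabla u|^2\nabla\rho$ and $\rho\,u\cdot\nabla u$ gives
\begin{equation}\label{interp}
\|\nabla u\|^2\le C\|\sqrt\rho\,\nabla u\|\,V,\qquad\|\sqrt\rho\,\nabla u\|^2\le C\|u\|\,V.
\end{equation}
Hence $\|w\|_k\le CV^{3/4}\|w\|_{k-1}^{1/4}\le CV^{1-1/(4k)}\|w\|^{1/(4k)}$. Now \eqref{semib} and Young's inequality give \eqref{crude}.

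For existence we use a Galerkin scheme (cf.\ \cite{KL}). Let $\psi_i\in C_c^\infty(\Omega)$ have dense span in $L^2$, and define $\phi_i\in H^k$ by $(v,\phi_i)_k=\int v\psi_i$ for all $v\in H^k$. The $\phi_i$ have dense span in $H^k$. They are smooth on $\ov\Omega$, by boundary regularity for coercive variational problems \cite{Ni}. By \eqref{semib}, the Galerkin approximations $w_m\in\operatorname{span}(\phi_1,\dots,\phi_m)$ for the product $(\cdot,\cdot)_k$ are bounded in $L^\infty(0,T;H^k)$. They satisfy $\int(H_\ve w_m-g)\psi_i=0$ for $i\le m$, so a weak limit solves the equation. By \eqref{semib} for one fixed $k_0$ and Gronwall's inequality, solutions in $L^\infty(0,T;H^{k_0+2})$ are unique. So the solution is independent of $k$, and is smooth.
\end{proof}

If $n=1$ then $\Delta'=0$ and this already proves Theorems \ref{thm1} and \ref{thm3}. In proving them we may now assume $n\ge2$. For smooth $w$ put
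$$G_k=\|w(0)\|_{C^k}+\sup_t\|H_\ve w\|_{C^k}.$$

\begin{lemma}\label{lemred}
Suppose that for every $k$ there are $k'$ and $C$ such that, for all smooth $w$ and all $\ve$,
\begin{equation}\label{goal}
\sup_t\|w\|_{C^k}\le C\ve^{-1/3}G_{k'}.
\end{equation}
Then \eqref{le} has a unique smooth solution for all smooth data.
\end{lemma}

\begin{proof}
Let $w^\ve$ be given by Lemma \ref{lemreg}. We have $H_\ve(w^\ve-w^{\ve/2})=\frac\ve2\Delta'w^{\ve/2}$. Two applications of \eqref{goal} give $w^\ve-w^{\ve/2}=O(\ve^{1/3})$ in every spatial $C^k$ norm. Thus $w^{2^{-j}}$ converges to a solution, which is smooth in $t$ by the equation. A smooth solution with zero data satisfies $H_\ve w=-\ve\Delta'w$, so it is $O(\ve^{2/3})$ for every $\ve$ and vanishes.
\end{proof}

From now on $W$ denotes a smooth function on $M\times[0,y_0]\times[0,T]$ which vanishes near $y=y_0$. We absorb $\ve\Delta_M$ into $A$, $P$ and $p$, so that $H_\ve$ has the form \eqref{nf}. The symbol $p_0$ keeps its original meaning.

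\section{An estimate for inward drift}\label{secin}

The following estimate loses a small power of a higher norm, which is harmless in view of \eqref{crude} and Lemma \ref{lemred}.

\begin{proposition}\label{propin}
Let $H$ be an operator of the form \eqref{nf} with $A\ge0$ and $b_0\ge0$. Let $R\ge3$ and suppose that
$$\|W(0)\|_{C^{2k}}+\sup_t\|HW\|_{C^{2k}}\le G,\qquad\sup_t\|W\|_{C^{2k+1}}\le RG.$$
Then $\sup_t\|W\|_{C^k}\le C_\delta R^\delta G$ for every $\delta>0$. The constant depends on $H$ only through bounds for the coefficients and their derivatives.
\end{proposition}

Identify a tubular neighborhood of $M$ in $\mathbb R^n$ with $M\times(-r_0,r_0)$. Multiply $W$ by a cut-off function of the new variable, and $b$ and $P$ by a nonnegative one equal to $1$ on the support of the first. We may therefore assume that $x\in\mathbb R^n$, and that $W$, $b$ and the coefficients of $P$ have compact support in $x$.

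Write $H^0=H+f$, which has no zeroth order term. If a smooth function $v$ attains its maximum over $t\le t_1$ at a point with $t=t_1>0$ and $y<y_0$, then $H^0v\ge0$ there. This includes $y=0$, where $v_y\le0\le b$. So the maximum principle holds.

The first lemma uses the doubling of variables method of Ishii-Lions \cite{IL}.

\begin{lemma}\label{lemlog}
Let $u$ be smooth with compact support in $\mathbb R^n\times[0,y_0)\times[0,t_1]$. Suppose that $|\nabla_xu|\le N$ and $|H^0u|\le N$, and that $|u_y|\le N$ at $t=0$. Then
$$|u(x,y+r,t)-u(x,y,t)|\le CNr\log(1/r).$$
In particular, if $|u_{yy}|\le RN$ with $R\ge3$, then $|u_y|\le CN\log R$.
\end{lemma}

\begin{proof}
For $0\le y'\le y\le y_0$ put $r=y-y'$ and
$$\Phi=2N\sqrt{|x-x'|^2+r^2}+KNe^{\lambda t}r\log(1/r),\qquad K>2.$$
Suppose that $u(x,y,t)-u(x',y',t)-\Phi$ has a positive maximum. At that point $t>0$, $r>0$ and $y<y_0$. We mark evaluation at $(x',y',t)$ by a prime. Since $|\nabla_x\Phi|=|\nabla_xu|\le N$, we have $|x-x'|\le r$.

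For all vectors $e,e'$ we have $\nabla_x^2u(e,e)-\nabla_x^2u'(e',e')\le2N|e-e'|^2/r$. Apply this to the columns of $\sqrt A$ and $\sqrt{A'}$. Since $|\sqrt A-\sqrt{A'}|^2\le C|A-A'|\le Cr$, we get
$$A^{ij}u_{ij}-(A^{ij}u_{ij})'\le CN.$$
Now vary $y$ and $y'$ separately. We find $u_y=\Phi_r$ and $u_{yy}\le\Phi_{rr}\le(2-K)N/r$. If $y'>0$, then $u_y'=\Phi_r$ and $-u'_{yy}\le\Phi_{rr}$. If $y'=0$, then $u'_y\ge\Phi_r$ and $b'\ge0$. In either case
$$yu_{yy}-y'u'_{yy}\le(2-K)N,\qquad bu_y-b'u_y'\le Cr\Phi_r.$$
Therefore
$$\lambda KNe^{\lambda t}r\log(1/r)\le u_t-u_t'\le(C-K)N+CKNe^{\lambda t}r\log(1/r),$$
which is false for large $K$ and $\lambda$. The same argument applies to $-u$. For the last assertion take $r=y_0/(2R)$.
\end{proof}

\begin{lemma}\label{lemtan}
Suppose that $\|W(0)\|_{C^k}\le1$, that $|\nabla_x^jHW|\le1$ for $j\le k$, and that $\sup_t\|W\|_{C^{k+1}}\le R$ with $R\ge3$. Then $|\nabla_x^kW|\le C_\delta R^\delta$ for every $\delta>0$. If $k\ge1$, the same bound holds for $\partial_y\nabla_x^{k-1}W$.
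\end{lemma}

\begin{proof}
The case $k=0$ is the maximum principle. Let $k\ge1$ and $\delta\le1$. By induction, $N_0=C_\delta R^\delta\ge1$ bounds $\nabla_x^jW$ for $j\le k-1$ and $\partial_y\nabla_x^jW$ for $j\le k-2$. Put $\ell=\log R$ and $U=\nabla_x^{k-1}W$. For $\eta\le1/\ell$ and $\lambda>0$ to be chosen, set
$$Q=|\nabla_xU|^2+\eta^{-1}|U|^2,\qquad N(t)=C_0\eta^{-1}N_0e^{\lambda t},$$
where $C_0\ge1$ is a constant such that $Q<N^2/2$ at $t=0$.

Suppose that $Q\le N^2$ up to time $t_1$. Then $|H^0U|\le CN$, and Lemma \ref{lemlog} gives $|U_y|\le C\ell N$ at time $t_1$. Oleinik's inequality \cite[Lemma 1.7.1]{OR} says that $(\partial_{x_l}A^{ij}S_{ij})^2\le CA^{ij}S_{im}S_{jm}$ for symmetric matrices $S$. Using it to absorb the derivatives of order $k+1$, we get at time $t_1$
$$H^0Q\le CN^2+CN|\nabla_xb|\,|U_y|-2\eta^{-1}y|U_y|^2.$$
For $y\ge\eta$ this is at most $CN^2$. Since $b_0\ge0$, we have $|\nabla_xb|\le C(\sqrt{b_0}+y)$. Hence
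\begin{equation}\label{HQ}
H^0Q\le N^2\big(C+C\ell\sqrt{b_0}\,1_{y\le\eta}\big)\le N^2\big(C+\delta\ell+\tfrac12\Theta\ell\,b_01_{y\le\eta}\big),
\end{equation}
where $\Theta\ge2$ depends on $\delta$, but neither $C$ nor $\Theta$ depends on $\eta$, $\lambda$ or $R$.

Now choose
$$\gamma=\delta/\Theta,\qquad\eta=(4\Theta\ell)^{-1/\gamma},\qquad\phi(y)=\int_0^y(1+s/\eta)^{-\gamma}ds,\qquad\Psi=1-\Theta\ell\phi.$$
Then $0\le y\phi'\le\phi\le2\eta^\gamma$, so $\frac12\le\Psi\le1$. Also $y\phi''\ge-\gamma$, and $\phi'\ge\frac12$ on $[0,\eta]$. Since $b=b_0+O(y)$,
$$H^0(N^2\Psi)=N^2\big(2\lambda\Psi+\Theta\ell(y\phi''+b\phi')\big)\ge N^2\big(\lambda-\delta\ell-C+\tfrac12\Theta\ell\,b_01_{y\le\eta}\big).$$
Take $\lambda=2\delta\ell+C'$ with $C'$ large. By \eqref{HQ}, there is no first time at which $Q$ touches $N^2\Psi$. Thus $|\nabla_xU|+|U_y|\le C\ell N(T)\le C_\delta\ell^{1+1/\gamma}R^{\delta(1+2T)}$. Since $\delta$ is arbitrary, the lemma follows.
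\end{proof}

\begin{proof}[Proof of Proposition \ref{propin}]
Differentiating in $y$, we find
$$(H-j\partial_y-jb_y)\partial_y^jW=\partial_y^jHW+\sum_{i<j}P_{ij}\partial_y^iW,$$
where the $P_{ij}$ are differential operators in $x$ of order at most two. The operator on the left has the form \eqref{nf}, with $b+j$ in place of $b$. Apply Lemma \ref{lemtan} to suitable multiples of $\partial_y^jW$ for $j=0,1,\dots,k$ in turn, with $2(k-j)$ derivatives in $x$.
\end{proof}

\section{A subelliptic estimate}\label{secsub}

In this section the drift may have either sign.

\begin{proposition}\label{propsub}
Let $\mathcal K\subset M\times[0,T]$ be compact, and suppose that $\mu>0$ on the part of $\Sigma$ over $\mathcal K$. Then there is a smooth $\chi(x,t)\ge0$, equal to $1$ on $\mathcal K$, such that for all large $k$,
\begin{equation}\label{local}
\|\chi W(t)\|_k^2\le C\Big(\|W(0)\|_k^2+\int_0^t\big(\|H_\ve W\|_k^2+\|W\|^2\big)\Big).
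\end{equation}
\end{proposition}

Let $\Psi^m$ denote the classical pseudodifferential operators of order $m$ on $M$ which depend smoothly on $(t,y,\ve)\in[0,T]\times[0,y_0]\times[0,1]$. On this parameter set, the zero set of $p$ in $\xi\ne0$ is $\Sigma$, placed at $y=\ve=0$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $L^2(M)$, and
$$\Lambda=(1-\Delta_M)^{1/2},\qquad|u|_{1/2}=|\Lambda^{1/2}u|,\qquad\cA(u)=\int_MA(du,d\bar u).$$
A subscript $0$ on $\cA$, $P$ or the operator $E$ below means evaluation at $y=0$. Note that $\re(Pu,u)=\cA(u)+O(|u|^2)$.

We use the Fefferman-Phong inequality \cite{FPh}, \cite[Section 18.6]{H}: if $F\in\Psi^2$ has principal symbol $f_2\ge0$ and subprincipal symbol $f_1$, then, uniformly in the parameters,
\begin{equation}\label{FP}
f_2+\re f_1\ge-C\quad\Longrightarrow\quad\re(Fu,u)\ge-C'|u|^2.
\end{equation}
The case $f_2=0$ is the sharp G\aa rding inequality. We identify functions with half-densities by the volume form, so that $-\dv(A\nabla)$ has subprincipal symbol zero. If $Z\in\Psi^1$ has principal symbol $z$ and subprincipal symbol $\gamma$, then those of $Z^*Z$ are
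\begin{equation}\label{ZZ}
|z|^2\quad\text{and}\quad\tfrac1{2i}\{\bar z,z\}+2\re(\bar z\gamma).
\end{equation}

The next lemma is Melin's inequality \cite{Me}. We include a proof because we need it with parameters.

\begin{lemma}\label{lemmelin}
Let $\theta>0$, and let $Q\in\Psi^1$ have real principal symbol $q$ with $q+\theta\Tr>0$ on $\Sigma$. Then $\theta\cA(u)+\re(Qu,u)\ge-C|u|^2$.
\end{lemma}

\begin{proof}
Choose $\theta'\in(0,\theta)$ for which the hypothesis still holds. Near a point of $\Sigma$, the Morse lemma with parameters on the cosphere bundle gives $p=\sum\ell_i^2+\tilde p$. Here the $\ell_i$ are real and homogeneous of degree one, $\tilde p\ge0$, and the Hessian of $\tilde p$ in $(x,\xi)$ vanishes at the point. By \eqref{will}, after a constant orthogonal change of the $\ell_i$, the function $m=\sum_{j\le d}\{\ell_{2j-1},\ell_{2j}\}$ equals $\Tr$ at the point. So $q+\theta'm>0$ in a conic neighborhood.

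Cover $\Sigma$ by finitely many such neighborhoods. Take subordinate cut-offs $\chi_\iota$ of degree zero with $\sum\chi_\iota^2\le1$, and equality on $\Sigma$. Let $Z_{\iota j}$ have principal symbol $\chi_\iota(\ell_{2j-1}-i\ell_{2j})$. By \eqref{ZZ}, the operator
$$-\theta\dv(A\nabla)+Q-\theta'\sum Z_{\iota j}^*Z_{\iota j}$$
has principal symbol at least $(\theta-\theta')p$. Its subprincipal symbol on $\Sigma$ is $q+\theta'\sum\chi_\iota^2m_\iota>0$. The sum of the two symbols is therefore bounded below, and \eqref{FP} applies.
\end{proof}

\begin{lemma}\label{lemhalf}
If $\Tr+\omega_0>0$ on $\Sigma$, then for smooth $v$ vanishing near $y=y_0$,
$$\|\Lambda^{1/2}v\|^2\le C\Big(\|\sqrt y\,v_y\|^2+\int\cA(v)\,dy+\|v\|^2\Big).$$
\end{lemma}

\begin{proof}
Choose $q(t,x,\xi)\ge0$ of degree one, supported in $\{p_1>0\}$ and positive at the points of $\Sigma$ where $\Tr=0$. On its support $p\ge cy|\xi|^2$, so after scaling $q$ we have $yq^2\le p/2$. Let $Q$ be self-adjoint, independent of $y$, with principal symbol $q$. By \eqref{FP}, $y|Qv|^2\le\cA(v)+C|v|^2$. Hence
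$$\int(Qv,v)\,dy=-2\re\int y(Qv,v_y)\,dy\le\|\sqrt y\,v_y\|^2+\int\cA(v)\,dy+C\|v\|^2.$$
Now apply Lemma \ref{lemmelin} to $Q-c\Lambda$, for small $c>0$.
\end{proof}

We next derive the triangular system. Fix $k\ge2$ with $b_0+k\ge4$. Let $B\in\Psi^1$ be self-adjoint and independent of $y$ and $\ve$, with principal symbol $\omega\ge0$ to be chosen. Our lowering operator is
$$D=\partial_y+B.$$
Since $\partial_y^2=(\partial_y-B)D+B^2$, we have
$$[H_\ve,D]=(\partial_y-B)D+E\mod\ \Psi^0\partial_y+\Psi^1,\qquad E=B^2-P_y+[P,B].$$
The principal symbol of $E\in\Psi^2$ is
\begin{equation}\label{e}
e=\omega^2-\partial_yp+i\{\omega,p\},
\end{equation}
which equals $\omega^2-\omega_0^2$ on $\Sigma$. As $D$ commutes with $\partial_y-B$ and $[D,\Psi^m]\subset\Psi^m$, induction gives
\begin{equation}\label{comm}
\big(H_\ve-j(\partial_y-B)\big)D^j=D^jH_\ve+jED^{j-1}\mod\ \sum_{i\le j}\Psi^{j-i}D^i.
\end{equation}
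For $0\le j\le k$ define
$$v_j=\Lambda^{k-j}D^jW,\qquad u_j=\Lambda^{-1/2}v_j|_{y=0}.$$
Then $\sum\|v_j\|$ is equivalent to $\|W\|_k$, and $|u_j|\le C\|W\|_k$ for $j<k$. Applying $\Lambda^{k-j}$ to \eqref{comm} gives
\begin{equation}\label{veq}
\big(\partial_t-y\partial_y^2-(b+j)\partial_y+P+jB+S_j\big)v_j=jE\Lambda^{-1}v_{j-1}+r_j+g_j.
\end{equation}
Here $g_j=\Lambda^{k-j}D^jH_\ve W$ and $\|r_j\|\le C\|W\|_k$. The commutator of $\Lambda^{k-j}$ with $b\partial_y$ is included in $r_j$; it is absent for $j=k$.

For $j<k$ we also restrict \eqref{comm} to $y=0$, substitute $\partial_y=D-B$, and apply $\Lambda^{k-j-1/2}$. This gives
\begin{equation}\label{ueq}
\big(\partial_t+P_0+(b_0+2j)B+S_j'\big)u_j=(b_0+j)\Lambda u_{j+1}+jE_0\Lambda^{-1}u_{j-1}+r_j'+g_j',
\end{equation}
where $g_j'=\Lambda^{-1/2}g_j|_{y=0}$ and $|r_j'|\le C\sum_{i\le j+1}|u_i|$. The operators $S_j,S_j'\in\Psi^1$ have the form $[\Lambda^\sigma,P]\Lambda^{-\sigma}$. Their principal symbols are purely imaginary and $O(\sqrt p)$.

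To measure the dissipation we use
$$d_j=\|\sqrt y\,\partial_yv_j\|^2+\int\cA(v_j)\,dy+\|\Lambda^{1/2}v_j\|^2,\qquad d_j'=\cA_0(u_j)+|u_j|_{1/2}^2\ \ (j<k),\qquad d_k'=|u_k|_{1/2}^2,$$
and
$$V(W)=\|W\|_k+\|\Lambda^{k+1/2}W\|+\sum_{j\le k}\|\sqrt y\,\Lambda^{k-j}\partial_y^{j+1}W\|.$$
Since $\partial_y$ commutes with $D$, we have $V(W)^2\le C(\|W\|_k^2+\sum d_j)$. Finally let $Y_i=A\,dx^i$, where $x^1,\dots,x^n$ are the Euclidean coordinate functions restricted to $M$. These vector fields satisfy $|Y_iu|^2\le C\cA(u)$.

\begin{lemma}\label{lemkey}
Suppose that $\mu>0$ on all of $\Sigma$ and $H_\ve W=g+\sum Y_ih_i$. Then
$$\|W(t)\|_k^2+\int_0^tV(W)^2\le C\Big(\|W(0)\|_k^2+\int_0^t\Big(\|W\|_k^2+\|g\|_k^2+\sum\|h_i\|_k^2\Big)\Big).$$
\end{lemma}

\begin{proof}
Let $\eta>0$ be small, and choose a smooth $\omega\ge0$ with $|\omega-\omega_0|\le\eta|\xi|$ on $\Sigma$. Below, $c$ and $C$ do not depend on $\eta$. On $\Sigma$ we have $\mu=\Tr+b_0\omega_0>0$ and $e=O(\eta|\xi|^2)$. So Lemma \ref{lemmelin}, with $\theta=1-c$ and $\theta=\eta^2$ respectively, gives
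\begin{align}
\cA_0(u)+\re((b_0+2j)Bu,u)&\ge c\big(\cA_0(u)+|u|_{1/2}^2\big)-C_\eta|u|^2,\label{coer}\\
|\Lambda^{-1/2}E\Lambda^{-1}u|^2&\le C\eta^2\big(\cA(u)+|u|_{1/2}^2\big)+C_\eta|u|^2.\label{small}
\end{align}
Pair \eqref{veq} with $v_j$ and \eqref{ueq} with $u_j$, and take real parts. The terms with $y$ derivatives contribute
$$\|\sqrt y\,\partial_yv_j\|^2+\frac12\int_{y=0}(b_0+j-1)\,v_j\bar v_j+O(\|v_j\|^2).$$
The boundary integral is at least $cd_k'$ if $j=k$, and at least $-Cd_j'$ otherwise. Put
$$\mathcal R=\eta\sum_{j\le k}(d_j+d_j')+C_\eta\Big(\|W\|_k^2+\|g\|_k^2+\sum\|h_i\|_k^2\Big).$$
The terms containing $S_j,S_j',r_j,r_j'$ are $O(\mathcal R)$. So are those containing $E$, by \eqref{small}. In $g_j$ and $g_j'$, commute $Y_i$ to the left and integrate it by parts. These terms are then $O(\mathcal R)$ too, where for $g_j'$ we use the trace theorem and $j<k$. Also $(Bv_j,v_j)\ge-C_\eta|v_j|^2$. By Lemma \ref{lemhalf} and \eqref{coer}, we obtain for $j<k$
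\begin{equation}\label{chain}
\begin{split}
\tfrac d{dt}\|v_k\|^2+c(d_k+d_k')&\le C\mathcal R,\\
\tfrac d{dt}|u_j|^2+cd_j'&\le Cd_{j+1}'+C\mathcal R,\\
\tfrac d{dt}\|v_j\|^2+cd_j&\le Cd_j'+C\mathcal R.
\end{split}
\end{equation}
Multiply these lines by $K^{k+1}$, $K^{j+1}$ and $1$ respectively, and sum. For $K$ large, independent of $\eta$, the terms $Cd'_{j+1}$ and $Cd'_j$ are absorbed. Then fix $\eta$ so small that the first part of $\mathcal R$ is absorbed, and integrate in time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propsub}]
Choose relatively open sets $\mathcal K\subset U'\Subset U$ in $M\times[0,T]$ such that $\mu>0$ over $U$. Let $\psi(x,t)\ge0$ vanish on $U'$ and be positive outside $U$. Replacing $P$ by $P-\dv(\psi^2\nabla)$ removes the part of $\Sigma$ where $\psi>0$, and does not change $\mu$ on the rest. So Lemma \ref{lemkey} holds for functions supported over $U'$.

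The integrations by parts leading to \eqref{interp}, carried out in $y$ on $\Lambda^{k-j}\partial_y^{j-1}W$, give
$$\|\Lambda^{k-j}\partial_y^jW\|\le CV(W)^{3/4}\|W\|_{k-1}^{1/4},\qquad1\le j\le k.$$
The same holds for $j=0$, by interpolation between $\Lambda^{k+1/2}W$ and $\Lambda^{k-1}W$. Hence
\begin{equation}\label{interp2}
\|W\|_k\le CV(W)^{1-1/(4k)}\|W\|^{1/(4k)}.
\end{equation}
Choose cut-offs $\chi=\chi_0,\chi_1,\dots$ supported in $U'$, with $\chi_{i+1}=1$ on the support of $\chi_i$ and $\|\chi_i\|_{C^{k+2}}\le C^{i+1}$. The commutator $[H_\ve,\chi_i]W$ has the form $\varphi W+\sum Y_l(\varphi_lW)$, where $\varphi$ and $\varphi_l$ are linear in the first two derivatives of $\chi_i$. Let $\Gamma$ be the expression in large parentheses in \eqref{local}, and put
$$\Phi_i=\|\chi_iW(t)\|_k^2+\int_0^tV(\chi_iW)^2.$$
By Lemma \ref{lemkey}, \eqref{interp2} and Young's inequality,
$$\Phi_i\le C^{i+1}\Big(\Gamma+\int_0^t\|\chi_{i+1}W\|_k^2\Big)\le\delta\Phi_{i+1}+C_\delta C_1^i\,\Gamma,$$
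with $C_1$ independent of $\delta$. Increasing $C_1$, we also have $\Phi_i=O(C_1^i)$ for each smooth $W$. Taking $\delta=1/(2C_1)$ and iterating gives $\Phi_0\le C\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{secone}

We verify \eqref{goal}. Let $w$ be smooth and put $m(t)^2=\int_0^t\|w\|_{L^2(\Omega)}^2$. Call a function $F$, depending on $w$, \emph{controlled} if for each $k$ there are $k'$ and $C$, independent of $w$, $\ve$ and $t$, such that
$$\sup_{s\le t}\|F(s)\|_{C^k}\le C(G_{k'}+m(t)).$$
Let $W=\zeta(y)w$, where $\zeta=1$ near $0$ and $\zeta$ is supported in $[0,y_0)$. The operators $H_\ve$ are uniformly parabolic on compact subsets of $\Omega$. By the interior estimates, $w-W$ and $H_\ve W$ are controlled.

Apply Proposition \ref{propsub} with $\mathcal K$ the part of the closure of $\{\beta<0\}$ where $t\le T$. It shows that $\chi W$ is controlled. For a large constant $K$ we have $b_0+K\chi\ge0$ everywhere. So $\tilde H=H_\ve-K\chi\partial_y$ satisfies the assumptions of Section \ref{secin}, and
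$$\tilde HW=H_\ve W-K\partial_y(\chi W)$$
is controlled. The maximum principle for $\tilde H$ gives $\|w(t)\|_{C^0}\le C(G_{k'}+m(t))$. By Gronwall's inequality,
$$\sup_t\|w\|_{C^0}+m(T)\le CG_{k'}.$$
Hence controlled functions are bounded in each $C^k$ by $CG_{k'}$, for a suitable $k'$. Moreover \eqref{crude} gives $\sup_t\|W\|_{C^{2k+1}}\le C\ve^{-N}G_{k'}$. Now apply Proposition \ref{propin} to $\tilde H$, with $R=C\ve^{-N}$ and $\delta=1/(3N)$. This yields \eqref{goal}, and Lemma \ref{lemred} finishes the proof. \qed

\section{Proof of Theorem \ref{thm2}}\label{secnec}

Fix $x_0\in M$ and $T>0$. We prove the assertions at $(x_0,T)$; condition (A$_1$) at $t=0$ follows by continuity. By the closed graph theorem there are $C$ and $N$ such that
\begin{equation}\label{cg}
\sup|w|\le C\|Hw\|_{C^N(\ov\Omega\times[0,T])}
\end{equation}
for all smooth complex-valued $w$ vanishing near $t=0$.

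Suppose that one of the assertions fails. We will introduce rescaled variables $(X,Y,\tau)$ about $(x_0,T)$, with a small parameter $h$. In these variables a power of $h$ times $H$, possibly conjugated by a plane wave, has a Taylor expansion
$$\cH_0+h\cH_1+h^2\cH_2+\cdots$$
in differential operators with polynomial coefficients. We will also find a space $\mathcal V$ of Schwartz functions on $\{Y\ge0,\ \tau\le0\}$ such that:
\begin{enumerate}
\item[(a)] differential operators with polynomial coefficients preserve $\mathcal V$;
\item[(b)] $\cH_0:\mathcal V\to\mathcal V$ is onto and has a nontrivial kernel.
\end{enumerate}
Given this, take $0\ne W_0\in\ker\cH_0$ and solve $\cH_0W_j=-\sum_{i<j}\cH_{j-i}W_i$ in $\mathcal V$. Write $\sum_{j\le J}h^jW_j$ in the original variables, and multiply by the plane wave, if any, and by a fixed cut-off equal to $1$ near $(x_0,T)$. The result $w_h$ has $\sup|w_h|\ge c>0$. By Taylor's formula and the rapid decay of the $W_j$, we have $\|Hw_h\|_{C^N}\to0$ if $J$ is large. This contradicts \eqref{cg}.

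To check (b) we use the following fact. If $\mathcal N$ is a linear map of a finite-dimensional space, then $\partial_\tau+\mathcal N$ maps the polynomials in $\tau$ with values in that space onto themselves. Indeed, this is clear when $\mathcal N$ is invertible and when it is nilpotent.

In the first two cases below, $y=\rho$ and $x$ denotes coordinates on $M$ centered at $x_0$. Coefficients in $\cH_0$ are evaluated at $(x_0,T)$.

\smallskip
\emph{Case 1: $a(\nu,\nu)>0$.} Put $x=hX$, $y=h^2Y$ and $t=T+h^4\tau$. The leading term of $h^4H$ is $\cH_0=\partial_\tau-\kappa\partial_Y^2$, with $\kappa=a(\nu,\nu)$. Let $\mathcal V$ be the span of the functions
$$e^{\kappa\tau-Y}\pi(\tau,Y)\varphi(X),$$
where $\pi$ is a polynomial and $\varphi\in C_c^\infty$. On $\pi$, the operator $\cH_0$ acts as $\partial_\tau+\mathcal N$, where $\mathcal N$ kills constants and does not raise the degree in $Y$. So (a) and (b) hold. This proves (A$_1$) everywhere.

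\smallskip
\emph{Case 2: $\beta<0$ and $\alpha=0$.} Put $x=hX$, $y=h^3Y$ and $t=T+h^3\tau$. By (A$_1$), the leading term of $h^3H$ is $\cH_0=\partial_\tau-\beta\partial_Y$. The same space works, with $\kappa=-\beta$.

\smallskip
\emph{Case 3: $\alpha>0$ and $\mu(T,x_0,\xi_0)<0$.} The construction in Lemma \ref{lemnf} is local, so we may use \eqref{nf}. Note that $\omega_0>0$. Put $x=hX$, $y=h^2Y$ and $t=T+h^2\tau$, and conjugate $h^2H$ by $e^{ix\cdot\xi_0/h^2}$. Since $p_0\ge0$ for $t$ on both sides of $T$, all its first derivatives vanish at $(T,x_0,\xi_0)$. Therefore
$$\cH_0=\partial_\tau-Y\partial_Y^2-b_0\partial_Y+\omega_0^2Y+Q^w(X,D_X)+i\sigma,$$
where $Q^w$ is the Weyl quantization of the quadratic part of $p_0$, and $\sigma$ is a real constant.

Metaplectic operators preserve the Schwartz space and the class of differential operators with polynomial coefficients \cite[Section 18.5]{H}. So in constructing $\mathcal V$ we may assume that $Q$ is given by \eqref{will}. Write $X=(X',X'')$ with $X'\in\mathbb R^d$, and let $q(X'')$ be the second sum in \eqref{will}. Let $\mathcal V$ be the span of the functions
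$$\exp\Big(-\tau\big(\mu+i\sigma+q(X'')\big)-\omega_0Y-\tfrac12|X'|^2\Big)\,\pi(\tau,Y,X')\,\varphi(X''),$$
where $\pi$ is a polynomial and $\varphi\in C_c^\infty(\{q<|\mu|/2\})$. These decay exponentially as $\tau\to-\infty$, and (a) holds. On $\pi$, the operator $\cH_0$ acts as $\partial_\tau+\mathcal N$, with
$$\mathcal N=-Y\partial_Y^2+(2\omega_0Y-b_0)\partial_Y+\sum_{j\le d}\lambda_j\big(2X_j\partial_{X_j}-\partial_{X_j}^2\big).$$
Again $\mathcal N$ kills constants and does not raise degrees, so (b) holds. \qed

\section{Proof of Theorem \ref{thm3}}\label{secend}

If $\Sigma$ is regular, its points with $t=0$ are limits of points with $t>0$. So the necessity in (i) follows from Theorem \ref{thm2}.

For sufficiency, note that $\mu\ge0$ on $\Sigma$ in both (i) and (ii). By (A$_2'$), we have $p\ge c(p_0+y|\xi|^2)$ and $p_1>0$ on $\Sigma$. For a large constant $K$ we may therefore take
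$$\omega=\sqrt{p_1+Kp_0}\ge c|\xi|$$
as the principal symbol of $B$. It is smooth and equals $\omega_0$ on $\Sigma$. In case (i), the next lemma is H\"ormander's inequality \cite{H77} with a parameter.

\begin{lemma}\label{lemhor}
Under either hypothesis of Theorem \ref{thm3}, with $\mu\ge0$, we have $\cA_0(u)+\re(b_0Bu,u)\ge-C|u|^2$.
\end{lemma}

\begin{proof}
It suffices to take $\ve=0$. In case (ii) we have $p_0+b_0\omega\ge p_0-C\sqrt{p_0}\ge-C$, so \eqref{FP} applies.

In case (i), work near a point of $\Sigma$. On $\Sigma$ the Hermitian matrix $F=(i\{\ell_j,\ell_l\})$ has constant rank, and its nonzero eigenvalues are $\pm\lambda_j$. So $J=\operatorname{sgn}F$ and $G=(I-J)^{1/2}$ are smooth on $\Sigma$, and $\bar J=-J$. Extend them by a local homogeneous retraction onto $\Sigma$, and put $z=G\ell$. Then $|z|^2=p_0$ and $\ell=\re(Gz)$. On $\Sigma$,
$$b_0\omega-\tfrac1{2i}\sum\{\bar z_j,z_j\}=b_0\omega+\tfrac12\operatorname{tr}(JF)=\mu\ge0.$$
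Near the point, the left side is therefore a nonnegative symbol $q_+$ plus a smooth real combination of the $\ell_j$.

Take a partition of unity $\chi_0^2+\sum\chi_\iota^2=1$, with each $\chi_\iota$ supported in such a neighborhood and $\chi_0$ supported away from $\Sigma$. Let $Z_{\iota j}$ have principal symbol $\chi_\iota z_j$. By \eqref{ZZ}, the subprincipal symbol of $\sum_jZ_{\iota j}^*Z_{\iota j}$ is $\chi_\iota^2(b_0\omega-q_+)$ plus $\chi_\iota$ times a real combination of the $\ell_j$. Since $\ell=\re(Gz)$, we can choose the subprincipal symbols of the $Z_{\iota j}$ so that this last term vanishes. The principal and subprincipal symbols of
$$-\dv(A\nabla)|_{y=0}+b_0B-\sum Z_{\iota j}^*Z_{\iota j}$$
then add up to at least $\chi_0^2(p_0+b_0\omega)\ge-C$. Now apply \eqref{FP}.
\end{proof}

We will show that for large $k$,
\begin{equation}\label{endest}
\|W(t)\|_k^2\le C\Gamma(t),\qquad\Gamma(t):=\|W(0)\|_k^2+\int_0^t\big(\|W\|_k^2+\|H_\ve W\|_k^2\big).
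\end{equation}
Together with the interior estimates of Section \ref{secone} and Gronwall's inequality, this gives \eqref{goal}, even without the factor $\ve^{-1/3}$, and hence the theorem. The new difficulty is that $u_0$ no longer gains half a derivative.

Call $F\in\Psi^1$ \emph{subunit} if its principal symbol is $O(\sqrt p)$. Then $F^*$ is also subunit, and the sharp G\aa rding inequality gives
\begin{equation}\label{subunit}
|\Lambda^{-1/2}Fu|^2\le C\big(\cA(\Lambda^{-1/2}u)+|u|^2\big).
\end{equation}
By \eqref{e} we have $e=Kp_0+i\{\omega,p\}+O(y|\xi|^2)$, so $E\Lambda^{-1}$ is subunit.

\smallskip
\emph{Step 1: a weak estimate for $v_0$ and $u_0$.} For $j=0$, pair \eqref{veq} with $\Lambda^{-1}v_0$ and \eqref{ueq} with $\Lambda^{-1}u_0$. All first order terms now contribute $O(\|W\|_k^2)$. Hence
\begin{equation}\label{step1}
\|\Lambda^{-1/2}v_0(t)\|^2+\int_0^t\Big(\int\cA(\Lambda^{-1/2}v_0)\,dy+\cA_0(\Lambda^{-1/2}u_0)\Big)\le C\Gamma.
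\end{equation}

\emph{Step 2: the levels $j\ge1$.} For $j\ge1$ we have $\mu+2j\omega_0>0$ on $\Sigma$, so \eqref{coer} holds. Lemma \ref{lemhalf} applies, and \eqref{small} holds for every $\eta$ because $e=0$ on $\Sigma$. In the inequalities \eqref{chain} with $j\ge1$, the quantities $d_0$ and $d_0'$ enter only through $E\Lambda^{-1}v_0$ and $E_0\Lambda^{-1}u_0$. We estimate these two terms by \eqref{subunit} and \eqref{step1} instead. Summing as before, over $j\ge1$, gives
\begin{equation}\label{step2}
\sum_{j=1}^k\|v_j(t)\|^2+\sum_{j=1}^{k-1}|u_j(t)|^2+\int_0^t\mathcal D\le C\Gamma,\qquad\mathcal D:=\sum_{j=1}^k(d_j+d_j').
\end{equation}

\emph{Step 3: a corrected boundary value.} Put $\cH=\partial_t+P_0+b_0B$. We correct $u_0$ so as to remove the term $b_0\Lambda u_1$ from its equation. For a real parameter $b$ with $b+k\ge4$, let
$$\phi_b(s)=c_b\,e^{-s}\int_0^\infty r^{k-1}(r+2s)^{b-1}e^{-r}dr,\qquad s\ge0,$$
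with $c_b$ chosen so that $\phi_b(0)=1$. This is a multiple of $e^{-s}U(1-b,2-b-k,2s)$, where $U$ is Tricomi's confluent hypergeometric function. Kummer's equation becomes
\begin{equation}\label{ode}
(s\phi_b)''-(b+k)\phi_b'+(b-k-s)\phi_b=0.
\end{equation}
Differentiating under the integral, we see that $(s\partial_s)^i\partial_b^j\partial_s^m\phi_b=O(e^{-s/2})$ for $m\le2$ and all $i,j$.

Define real symbols $\gamma_j$ of degree zero by
$$\gamma_0=1,\qquad2j\omega\gamma_j=(b_0+j-1)|\xi|\gamma_{j-1},$$
and let $C_j\in\Psi^0$ have principal symbol $\gamma_j$, with $C_0=I$. For $|\xi|\ge1$ put
$$\kappa=\gamma_{k-1}|\xi|^{1/2}\phi_{b_0}(\omega y).$$
For $m\le2$, the function $y^l\partial_y^m\kappa$ is a symbol of class $S^{m-l}_{1,0}$ with values in $L^2(0,y_0)$. Thus
$$\cT v=\int_0^{y_0}\kappa(t,x,y,D_x)\,v(\cdot,y)\,dy$$
is a pseudodifferential operator of order zero from $L^2(0,y_0)$-valued functions on $M$ to scalar ones. The usual calculus applies to such operators. We call one of order one subunit if its symbol has norm $O(1+\sqrt{p|_{y=0}})$. Its adjoint then satisfies \eqref{subunit} with $\cA_0$, by the same proof. Define
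$$\tilde u=\sum_{j<k}C_ju_j+\cT v_k.$$

Write $\equiv$ for equality modulo terms of two kinds:
\begin{enumerate}
\item[(a)] terms whose $L^2(M)$ norm is at most $C(\|W\|_k+\|H_\ve W\|_k+|u_k|)$;
\item[(b)] subunit operators applied to $u_1,\dots,u_{k-1}$, $v_{k-1}$ or $v_k$.
\end{enumerate}
The commutators of $\cH$ with $C_j$ and $\cT$ are subunit, since to leading order their symbols are Poisson brackets with the nonnegative function $p|_{y=0}$. By \eqref{ueq} and the recursion for $\gamma_j$, the following sum telescopes:
\begin{equation}\label{tele}
\cH\sum_{j<k}C_ju_j\equiv Fu_0+(b_0+k-1)C_{k-1}\Lambda u_k,\qquad F:=C_1E_0\Lambda^{-1}-S_0'.
\end{equation}

Next we use \eqref{veq} with $j=k$, where $S_k=0$. Composing $\cT$ with a factor of $y$ lowers its order by one. Hence $\cT E\Lambda^{-1}$ is subunit. So is $\cT(P-P_0-yB^2)$, because $p_1=\omega^2-Kp_0$. After an integration by parts, $\cT(b-b_0)\partial_y$ has order zero. Therefore
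$$\cH\cT v_k\equiv\cT\big(y\partial_y^2+(b_0+k)\partial_y-yB^2+(b_0-k)B\big)v_k.$$
Integrate by parts in $y$. By \eqref{ode}, the first order part of the resulting integral vanishes. Only the boundary term remains:
$$\cH\cT v_k\equiv(1-b_0-k)C_{k-1}\Lambda u_k.$$
This cancels the last term of \eqref{tele}. Since $F$ is subunit, we conclude that
$$\cH\tilde u\equiv Fu_0\equiv F\tilde u.$$

The real part of the principal symbol of $F$ is $\gamma_1Kp_0/|\xi|$. By the sharp G\aa rding inequality,
$$\re(F\tilde u,\tilde u)\le C\big(\cA_0(\Lambda^{-1/2}\tilde u)+|\tilde u|^2\big).$$
Now pair the equation for $\tilde u$ with $\tilde u$. Use Lemma \ref{lemhor} on the left, and \eqref{subunit} for the adjoints of the operators in (b). This gives
$$\tfrac d{dt}|\tilde u|^2\le C\big(\cA_0(\Lambda^{-1/2}\tilde u)+\mathcal D+\|W\|_k^2+\|H_\ve W\|_k^2\big).$$
Since $|\tilde u-u_0|_{1/2}^2\le C\mathcal D$, we have $\cA_0(\Lambda^{-1/2}\tilde u)\le2\cA_0(\Lambda^{-1/2}u_0)+C\mathcal D$. So \eqref{step1} and \eqref{step2} give $|\tilde u(t)|^2\le C\Gamma$, and then $|u_0(t)|^2\le C\Gamma$.

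\smallskip
\emph{Step 4: recovering $v_0$.} By definition, $\partial_yv_0+Bv_0=\Lambda v_1$ modulo $\Psi^0v_0$. Pair this with $\Lambda^{-1}v_0$ and integrate in $y$. Since $B$ is elliptic with positive symbol,
$$c\|v_0\|^2\le|u_0|^2+C\|v_1\|^2+C\|\Lambda^{-1/2}v_0\|^2\le C\Gamma.$$
With \eqref{step2}, this proves \eqref{endest} and Theorem \ref{thm3}. \qed

\end{document}
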